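\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tM}{\tilde{\M}}
\newcommand{\tN}{\tilde{\N}}
\newcommand{\Mo}{\M^{\circ}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\DIS}{\operatorname{\mathfrak{Dis}}}
\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
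  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\avg}{\Xint-}

\begin{document}

\title{A short proof of the $\Gamma$-convergence of elastic energies\\
on converging manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Maor showed that when body manifolds $\M_n$ converge uniformly to
$\M$, their elastic energies $\Gamma$-converge to the quasiconvexified energy of
$\M$, and that under convergence in the mean this energy bounds every
$\Gamma$-limit from above. We give a short proof that uses neither
$\Gamma$-compactness nor any semicontinuity or relaxation theorem. It rests on
one pointwise estimate: a change of variables multiplies the energy density by a
factor whose deviation from $1$ is controlled by the distortion. The estimate is
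applied once to the maps $\M\to\M_n$ and once to the exponential map. A further
short argument gives full $\Gamma$-convergence in the mean, a question left open
in the original paper.
\end{abstract}

\tableofcontents

\section{Introduction}

In incompatible elasticity, a body is a $k$-dimensional Riemannian manifold
$(\M,\g)$, possibly with singularities that represent defects. A configuration
is a map $u:\M\to\R^k$, and its energy $\int_\M W(du)$ measures how far $u$ is
from preserving the metric. Bodies are often specified as limits of other
bodies: a smooth surface is a limit of triangulated ones, and a body with
distributed dislocations is a limit of bodies with finitely many
\cite{KM15,KM15b}. One then needs to know whether the energies converge along
with the bodies.

This was addressed by Kupferman and Maor \cite[Theorem~4.1]{KM16}. Their result,
restated below as Theorem~\ref{thm:main}, is roughly the following:
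\begin{quote}
\emph{Suppose that $W$ has $p$-growth and is Lipschitz in the metric. If
$\M_n\to\M$ uniformly, then the energies of $\M_n$ $\Gamma$-converge to
$\int_\M QW(du)$, where $QW$ is the quasiconvex envelope of $W$. If $\M_n\to\M$
in the mean, then no $\Gamma$-limit of a subsequence exceeds $\int_\M QW(du)$.}
\end{quote}

The proof in \cite{KM16} extracts a $\Gamma$-limit by abstract compactness for
functionals on varying spaces \cite{KS08}, estimates it from both sides, and
concludes by the Urysohn property. It needs auxiliary estimates on the inverses
of the maps $\M\to\M_n$, and a lemma of Le~Dret and Raoult \cite{LR95}. To
identify the limit it invokes the semicontinuity and relaxation theorems of
Acerbi and Fusco \cite{AF84}, as extended to manifolds in \cite{KM14}. A similar
scheme is used for discrete models in \cite{KM18}, and the analysis is extended
to anisotropic bodies in \cite{EKM20}. On Euclidean domains there are also
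general closure theorems that compare $\Gamma$-limits of nearby integrands
\cite{JS14,BDL24}. These combine $\Gamma$-compactness with equi-integrability or
higher integrability results.

Our proof uses none of these results. Replacing $W$ by $W+1$ makes it comparable
to $(1+|A|)^p$, and the Lipschitz hypothesis then becomes a bound on a
\emph{ratio} of densities (Lemma~\ref{lm:ratio}). Applied to the maps
$\M\to\M_n$, this bound reduces both parts of the theorem, in a few lines, to the
relaxation of the single energy of $\M$. A reader who accepts that relaxation
result as known, as \cite{KM16} does, can stop there. Applied to the exponential
map, the same bound reduces the relaxation to a statement about a linear map on
a Euclidean ball, which is proved by a cut-off. One finite family of balls then
yields both the upper and the lower bound, and the singular set plays no role.

The devices in this second step are classical. Blow-up at Lebesgue points is due
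to Fonseca and M\"uller \cite{FM92}. Averaging over cut-offs is De~Giorgi's
slicing \cite{DG75}, used for quasiconvex integrals by Marcellini \cite{Mar85}.
Vitali coverings are a standard tool in relaxation \cite{BFM98}, also on metric
measure spaces \cite{AM15}. For semicontinuity on smooth Riemannian manifolds,
see also \cite{CLM26}. Our contribution is the reduction of the whole theorem to
one estimate and these elementary steps.

We also show that convergence in the mean gives full $\Gamma$-convergence
(Theorem~\ref{thm:mean}), which answers the first open question in
\cite[Section~5]{KM16}. This addition uses the decomposition lemma of
\cite{FMP98}, in the manner of Jesenko and Schmidt \cite{JS14}. The proof of the
main theorem does not depend on it.

Section~\ref{sec:settings} recalls the geometric setting, and
Section~\ref{sec:energy} introduces the energies and proves the ratio estimate.
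The two theorems are proved in Section~\ref{sec:Gamma}, and
Section~\ref{sec:discussion} contains some concluding remarks.

\section{Settings}
\label{sec:settings}

The definitions in this section and the next are those of \cite{KM16}.

\subsection{Definitions and notations}

Let $L$ be a linear map between oriented $k$-dimensional inner-product spaces.
We write $|L|$ for its Frobenius norm and $\det L$ for its determinant in
oriented orthonormal bases. Its \emph{distortion} $\DIS L$ is its distance from
the set of orientation-preserving isometries. The determinant is Lipschitz on
bounded sets, so
\begin{equation}
\label{eq:det}
\bigl|\,|\det L|-1\bigr|\le C_K\DIS L \qquad\text{whenever } |L|\le K.
\end{equation}
Integrals over manifolds are taken with respect to the Riemannian volume, and
$\avg$ denotes an average. All Lebesgue and Sobolev spaces consist of
$\R^k$-valued maps, and $p\in(1,\infty)$ is fixed.

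\subsection{Body manifolds and their morphisms}

A \emph{body manifold} is a compact, connected, oriented topological
$k$-manifold with corners $\M$, equipped with a distance function, an open
smooth part $\tM$, and a Riemannian metric $\g$ on $\tM$. The complement of
$\tM$ has zero $k$-dimensional Hausdorff measure, and the distance is the one
induced by $\g$. As is tacit in \cite{KM16}, $\Vol(\M)<\infty$. We write
$\Mo=\tM\setminus\partial\M$, which is an open set of full measure. A
\emph{morphism} $F:\M\to\N$ is a bi-Lipschitz homeomorphism that is a smooth
embedding on the full-measure set $\tM\cap F^{-1}(\tN)$.

The space $W^{1,p}(\M)$ is not defined explicitly in \cite{KM16}. We take it to
be the closure of the Lipschitz maps in the usual space $W^{1,p}(\Mo)$. Any other
definition with the following two properties would serve equally well:
\begin{enumerate}
\item[(S1)] $W^{1,p}(\M)$ is a closed subspace of $W^{1,p}(\Mo)$ containing
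$C_c^\infty(\Mo)$.
\item[(S2)] For a morphism $F:\M\to\N$, the map $u\mapsto u\circ F$ is a
bijection $W^{1,p}(\N)\to W^{1,p}(\M)$, and the chain rule holds a.e.
\end{enumerate}

\subsection{Convergence of body manifolds and of maps}

\begin{definition}
Let $F_n:\M\to\M_n$ be morphisms, and set $\delta_n=\DIS dF_n$. They realize
\emph{uniform convergence} $\M_n\to\M$ if $\|\delta_n\|_\infty\to0$. They realize
\emph{convergence in the mean} if, for some $K\ge1$,
\begin{equation}
\label{eq:mean}
|dF_n|,\ |(dF_n)^{-1}|\le K \quad\text{a.e.},
\qquad\qquad \int_\M\delta_n\to0,
\end{equation}
and if, in addition, the pulled-back distance functions converge uniformly to
that of $\M$ and $|\det dF_n|\to1$ in $L^\infty$.
\end{definition}

The two additional conditions will not be used. Uniform convergence implies
\eqref{eq:mean} once finitely many terms are discarded. Under \eqref{eq:mean} the
functions $\delta_n$ are uniformly bounded, and $\Vol(\M_n)\to\Vol(\M)$ by
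\eqref{eq:det}.

We fix any realization $F_n$. For $u_n\in L^p(\M_n)$ and $u\in L^p(\M)$, we write
$u_n\to u$ if $u_n\circ F_n\to u$ in $L^p(\M)$. Functionals $E_n$ on $L^p(\M_n)$
\emph{$\Gamma$-converge} to a functional $E_\infty$ on $L^p(\M)$ if, for every
$u$, all sequences $u_n\to u$ satisfy $\liminf E_n[u_n]\ge E_\infty[u]$, and some
sequence $u_n\to u$ satisfies $\limsup E_n[u_n]\le E_\infty[u]$.

\section{Energy functionals and changes of variables}
\label{sec:energy}

\begin{definition}
Let $\frakM$ be a class of $k$-dimensional body manifolds. A \emph{$p$-regular
energy density} $W$ assigns to each $\M\in\frakM$ a Carath\'eodory function
$T^*\tM\otimes\R^k\to[0,\infty)$. It is required that, with positive constants
common to the whole class,
\begin{gather}
\alpha|A|^p-\beta\le W(A)\le\gamma(1+|A|^p), \label{eq:growth}\\
\bigl|W(A\circ L)^{1/p}-W(A)^{1/p}\bigr|\le C_0(1+|A|)\DIS L, \label{eq:lip}
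\end{gather}
for all $\M,\N\in\frakM$, all isomorphisms $L:T_x\tM\to T_z\tN$ and all
$A\in T_z^*\tN\otimes\R^k$.
\end{definition}

The non-negativity of $W$ is implicit in \cite{KM16}, where $W^{1/p}$ is used.
Taking $L$ to be an isometry in \eqref{eq:lip} shows that, in oriented
orthonormal frames, $W$ is the same function of a matrix at every point. In
particular, it is continuous on every fiber.

The quasiconvex envelope is taken in each fiber. If
$A\in T_x^*\tM\otimes\R^k$ and $B$ is the open unit ball of $T_x\tM$, it is given
by the usual formula \cite[Theorem~6.9]{Dac08}
\begin{equation}
\label{eq:QW}
QW(A)=\inf\Bigl\{\avg_B W(A+D\psi)\,dy\ :\ \psi\in C_c^\infty(B)\Bigr\}.
\end{equation}
By \eqref{eq:growth} and dominated convergence, $\avg_BW(Dw)$ depends
continuously on $Dw\in L^p(B)$. Hence $\psi$ may equally range over
$W_0^{1,p}(B)$. In frames, $QW$ is an infimum of continuous functions, so
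$QW(du)$ is measurable. For $u\in W^{1,p}(\M)$ set
\[
E_\M[u]=\int_\M W(du),\qquad\qquad \Gamma E_\M[u]=\int_\M QW(du),
\]
and let both functionals equal $+\infty$ on the rest of $L^p(\M)$.

\paragraph{Normalization}
Replacing $W$ by $W+1$ preserves \eqref{eq:lip}, because
$t\mapsto(1+t^p)^{1/p}$ is $1$-Lipschitz. It adds $\Vol(\M_n)$ to $E_{\M_n}$ and
$\Vol(\M)$ to $\Gamma E_\M$. Since $\Vol(\M_n)\to\Vol(\M)$, the theorems below
are unaffected. We therefore assume from now on that, for some $\Lambda\ge1$,
\begin{equation}
\label{eq:norm}
1\le QW\le W,\qquad\qquad
\Lambda^{-1}(1+|A|)^p\le W(A)\le\Lambda(1+|A|)^p.
\end{equation}

\begin{lemma}[Ratio estimate]
\label{lm:ratio}
Let $A$ and $L$ be as in \eqref{eq:lip}, with $|L|,|L^{-1}|\le K$. Then
\[
W(A)\,|\det L|=\rho\,W(A\circ L),\qquad\text{where}\qquad
|\rho-1|\le C\DIS L,
\]
and $C$ depends only on $K$, $\Lambda$, $C_0$, $p$ and $k$.
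\end{lemma}

\begin{proof}
Let $t=(W(A)/W(A\circ L))^{1/p}$, so that $\rho=t^p|\det L|$. By \eqref{eq:norm},
\[
1+|A|\le K(1+|A\circ L|)\le K\Lambda^{1/p}\,W(A\circ L)^{1/p}.
\]
Dividing \eqref{eq:lip} by $W(A\circ L)^{1/p}$ thus gives
$|t-1|\le C_0K\Lambda^{1/p}\DIS L$. Since $\DIS L\le K+\sqrt k$, both $t$ and
$|\det L|$ lie in a fixed bounded interval, and the claim follows from
\eqref{eq:det}.
\end{proof}

\section{$\Gamma$-convergence of the energies}
\label{sec:Gamma}

Throughout this section $W$ is $p$-regular on $\frakM$, and $\M_n,\M\in\frakM$.
We abbreviate $E_n=E_{\M_n}$, $E=E_\M$ and $\Gamma E=\Gamma E_\M$.

\subsection{The main theorem}

\begin{theorem}[Kupferman and Maor]
\label{thm:main}
\
\begin{enumerate}
\item If $\M_n\to\M$ uniformly, then $E_n$ $\Gamma$-converges to $\Gamma E$.
\item If $\M_n\to\M$ in the mean and a subsequence of $E_n$ $\Gamma$-converges to
$E_\infty$, then $E_\infty\le\Gamma E$.
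\end{enumerate}
\end{theorem}

\begin{proof}
In both cases \eqref{eq:mean} holds. Change variables by $F_n$ and apply
Lemma~\ref{lm:ratio} with $L=dF_n$. For every $v\in W^{1,p}(\M)$ we get
\begin{equation}
\label{eq:pullback}
E_n[v\circ F_n^{-1}]=\int_\M\rho_n\,W(dv),\qquad\qquad |\rho_n-1|\le C\delta_n.
\end{equation}
The function $\rho_n$ depends on $v$, but the constant $C$ does not. If
$v\notin W^{1,p}(\M)$, then both $E_n[v\circ F_n^{-1}]$ and $E[v]$ are infinite.

\emph{Upper bound.} The $\delta_n$ are uniformly bounded and tend to zero in
measure. By \eqref{eq:pullback} and dominated convergence,
$E_n[v\circ F_n^{-1}]\to E[v]$ for each fixed $v$. Given $u\in L^p(\M)$,
Proposition~\ref{pn:relax} below provides $v_j\to u$ with
$\limsup E[v_j]\le\Gamma E[u]$. Choose $n_1<n_2<\cdots$ such that
$E_n[v_j\circ F_n^{-1}]\le E[v_j]+1/j$ for all $n\ge n_j$, and set
$u_n=v_j\circ F_n^{-1}$ for $n_j\le n<n_{j+1}$. Then
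\[
u_n\to u\qquad\text{and}\qquad\limsup E_n[u_n]\le\Gamma E[u].
\]
This remains true along any subsequence, which proves Part~2.

\emph{Lower bound.} If $\|\delta_n\|_\infty\to0$ and $u_n\to u$, then
\eqref{eq:pullback} and Proposition~\ref{pn:relax} give
\[
\liminf E_n[u_n]\ \ge\ \liminf\,(1-C\|\delta_n\|_\infty)\,E[u_n\circ F_n]
\ \ge\ \Gamma E[u].
\]
Together with the upper bound, this proves Part~1.
\end{proof}

\subsection{Relaxation on a fixed body}

\begin{proposition}[Relaxation]
\label{pn:relax}
Let $u\in L^p(\M)$. Every sequence $v_n\to u$ in $L^p(\M)$ satisfies
$\liminf E[v_n]\ge\Gamma E[u]$, and some such sequence satisfies
$\limsup E[v_n]\le\Gamma E[u]$.
\end{proposition}

\begin{proof}
If $\liminf E[v_n]<\infty$, then a subsequence of $v_n$ is bounded in the
reflexive space $W^{1,p}(\M)$, and so $u\in W^{1,p}(\M)$. This settles the case
$u\notin W^{1,p}(\M)$.

For $u\in W^{1,p}(\M)$ we may assume that $v_n\in W^{1,p}(\M)$. Take the balls
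$U_i$ and the maps $\vp_i$ of Lemma~\ref{lm:balls} below, and set
$\vp=\sum_i\vp_i$. Then $|\vp|\le\e$, and summing over the balls gives
\[
E[u+\vp]\le(1+\e)\,\Gamma E[u]+\e,\qquad\qquad
\liminf E[v_n]\ge(1-\e)(\Gamma E[u]-\e).
\]
Now let $\e\to0$.
\end{proof}

\begin{lemma}[Good balls]
\label{lm:balls}
Let $u\in W^{1,p}(\M)$ and $\e\in(0,1)$. There are finitely many disjoint
geodesic balls $U_i$, each compactly contained in a normal chart of $\Mo$, such
that $\int_{\M\setminus\bigcup U_i}W(du)<\e$ and each $U=U_i$ has the following
properties:
\begin{enumerate}
\item[(a)] There is a $\vp\in C_c^\infty(U)$ with $|\vp|\le\e$ and
$\int_UW(du+d\vp)\le(1+\e)\int_UQW(du)$.
\item[(b)] If $v_n\in W^{1,p}(U)$ and $v_n\to u$ in $L^p(U)$, then
$\liminf\int_UW(dv_n)\ge(1-\e)\int_UQW(du)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that for a.e.\ $x\in\Mo$, the geodesic ball $U=B_r(x)$
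satisfies (a) and (b) for all small $r$. Indeed, Vitali's covering theorem holds
for geodesic balls, since the volume is locally doubling
\cite[Section~3.4]{HKST15}. It gives countably many disjoint such balls covering
almost all of $\M$. As $W(du)$ is integrable, finitely many of them will do.

Let $B$ be the unit ball of $T_x\tM$. For a map $v$ on $B_r(x)$, define
$v^r(y)=r^{-1}v(\exp_x(ry))$ for $y\in B$. Then $Dv^r(y)=dv\circ L$ with
$L=(d\exp_x)_{ry}$, and $\DIS L\to0$ uniformly in $y$ as $r\to0$. Moreover,
$\Vol(B_r(x))/(r^k|B|)\to1$. Changing variables and applying
Lemma~\ref{lm:ratio},
\begin{equation}
\label{eq:freeze}
\avg_{B_r(x)}W(dv)=(1+o(1))\avg_BW(Dv^r)\qquad
\text{as $r\to0$, uniformly in $v$.}
\end{equation}
Let $x$ be a Lebesgue point of $QW(du)$ and an $L^p$-Lebesgue point of $du$.
These notions do not depend on the chart, and almost every $x$ qualifies. With
$A=du_x$, we have, as $r\to0$,
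\begin{equation}
\label{eq:lebesgue}
Du^r\to A\quad\text{in }L^p(B),\qquad\qquad\avg_{B_r(x)}QW(du)\to QW(A).
\end{equation}

(a) By \eqref{eq:QW}, there is a $\psi\in C_c^\infty(B)$ with
$\avg_BW(A+D\psi)<(1+\e)QW(A)$. Define $\vp$ on $B_r(x)$ by $\vp^r=\psi$, so that
$|\vp|\le r\|\psi\|_\infty$. By \eqref{eq:freeze} and \eqref{eq:lebesgue},
\[
\lim_{r\to0}\avg_{B_r(x)}W(du+d\vp)=\avg_BW(A+D\psi)
<(1+\e)\lim_{r\to0}\avg_{B_r(x)}QW(du).
\]
Thus (a) holds for all small $r$.

(b) Let $\eta$ be given by Lemma~\ref{lm:linear} below, applied with $\e/2$. Let
$c_r$ be the mean of $u^r$. By \eqref{eq:lebesgue} and the Poincar\'e inequality,
$\|u^r-c_r-A\|_{L^p(B)}<\eta$ for all small $r$, where $A$ also denotes the map
$y\mapsto Ay$. For such an $r$, the same inequality holds with $v_n^r$ in place
of $u^r$ once $n$ is large, and then
\[
\avg_BW(Dv_n^r)\ge(1-\e/2)\,QW(A).
\]
By \eqref{eq:freeze} and \eqref{eq:lebesgue}, this implies (b) for all $r$ below
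a threshold that does not depend on the sequence $v_n$.
\end{proof}

\begin{lemma}[Near a linear map]
\label{lm:linear}
Let $A\in T_x^*\tM\otimes\R^k$, let $B$ be the unit ball of $T_x\tM$, and let
$\e>0$. There is an $\eta>0$ such that every $w\in W^{1,p}(B)$ with
$\|w-A\|_{L^p(B)}<\eta$ satisfies $\avg_BW(Dw)\ge(1-\e)\,QW(A)$.
\end{lemma}

\begin{proof}
Choose smooth radial cut-offs $\chi_1,\dots,\chi_N:B\to[0,1]$ that pass from $1$
to $0$ in disjoint shells $S_1,\dots,S_N$, so close to $\partial B$ that
$|\{\chi_i<1\}|\le|B|/N$. The maps $\psi_i=\chi_i\,(w-A)$ belong to
$W_0^{1,p}(B)$, and
\[
A+D\psi_i=\chi_i\,Dw+(1-\chi_i)A+(w-A)\otimes D\chi_i.
\]
This equals $Dw$ where $\chi_i=1$, and $A$ where $\chi_i=0$. Using
\eqref{eq:norm} on $S_i$, we obtain, with $C=3^{p-1}\Lambda^2$,
\[
W(A+D\psi_i)\le(1+C\one_{S_i})\,W(Dw)+C\one_{\{\chi_i<1\}}W(A)
+C|D\chi_i|^p|w-A|^p.
\]
Average over $B$ and over $i$. By \eqref{eq:QW} and the disjointness of the
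shells,
\[
QW(A)\le\Bigl(1+\frac CN\Bigr)\avg_BW(Dw)+\frac CN\,W(A)
+C_N\|w-A\|_{L^p(B)}^p,
\]
where $C_N$ does not depend on $w$. Since $QW(A)\ge1$, it remains to take $N$
large and then $\eta$ small.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{The lower bound for convergence in the mean}

The next result strengthens Part~2 of Theorem~\ref{thm:main}. Its proof uses the
\emph{decomposition lemma} \cite[Lemma~1.2]{FMP98}: if $\Omega\subset\R^k$ is
open and bounded, $1<p<\infty$, and $v_n$ is bounded in $W^{1,p}(\Omega)$, then
along a subsequence there are $z_n\in W^{1,p}(\Omega)$ such that $|Dz_n|^p$ is
equi-integrable and the measure of $\{z_n\ne v_n\text{ or }Dz_n\ne Dv_n\}$ tends
to zero.

\begin{theorem}
\label{thm:mean}
If the morphisms $F_n$ satisfy \eqref{eq:mean}, and in particular if $\M_n\to\M$
in the mean, then $E_n$ $\Gamma$-converges to $\Gamma E$.
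\end{theorem}

\begin{proof}
The upper bound above used only \eqref{eq:mean}. For the lower bound, let
$v_n=u_n\circ F_n\to u$. Passing to a subsequence, we may assume that the
energies $E_n[u_n]$ are finite and have a finite limit. In \eqref{eq:pullback} we
have $\rho_n\ge\Lambda^{-2}K^{-p-k}$, by \eqref{eq:norm} and \eqref{eq:mean}.
Hence $v_n$ is bounded in $W^{1,p}(\M)$, and $u\in W^{1,p}(\M)$.

Fix $\e$, and let $U$ be one of the finitely many balls of
Lemma~\ref{lm:balls}. Apply the decomposition lemma in normal coordinates on $U$,
and denote the exceptional sets by $Z_n$. The maps $z_n-v_n$ vanish outside
$Z_n$, and their differentials are bounded in $L^p(U)$. By the Poincar\'e
inequality and Rellich's theorem they tend to zero in $L^p(U)$, so $z_n\to u$ in
$L^p(U)$. Discarding $Z_n$,
\[
\int_U\rho_n\,W(dv_n)\ \ge\ \int_UW(dz_n)-\int_U(\one_{Z_n}+C\delta_n)\,W(dz_n).
\]
The last integral tends to zero, since $W(dz_n)$ is equi-integrable and its
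coefficient is bounded and tends to zero in measure. Apply property~(b) to $z_n$
and sum over the balls, using one subsequence for all of them. This gives
$\lim E_n[u_n]\ge(1-\e)(\Gamma E[u]-\e)$, and $\e$ is arbitrary.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\paragraph{What the proof uses}
Besides textbook analysis (Lebesgue points, Vitali coverings, the Poincar\'e
inequality and reflexivity), the proof of Theorem~\ref{thm:main} quotes only the
formula \eqref{eq:QW}. Even this formula follows from the argument. Let $\hat W$
denote its right-hand side, which is the only description of $QW$ that we used.
Every quasiconvex function below $W$ is below $\hat W$, and $\hat W\le W$.
Conversely, the proof of Lemma~\ref{lm:balls}(a) applies unchanged to the flat
ball $B$ and the map $A+\psi$, for any $\psi\in W^{1,p}_0(B)$. It gives
$\vp\in C_c^\infty(B)$ with
\[
\hat W(A)\le\avg_BW(A+D\psi+D\vp)\le(1+\e)\avg_B\hat W(A+D\psi)+\frac{\e}{|B|}.
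\]
Hence $\hat W$ is quasiconvex, and it is the largest quasiconvex function below
$W$.

\paragraph{Boundary conditions}
For $u\in W^{1,p}(\M)$, the recovery sequence has the form
$(u+\vp_n)\circ F_n^{-1}$ with $\vp_n\in C_c^\infty(\Mo)$. It therefore agrees
with $u\circ F_n^{-1}$ near the boundary, and needs no correction when boundary
values are prescribed.

\paragraph{Bodies with dislocations}
According to \cite[Section~2.3]{KM16}, the bodies with dislocations constructed
in \cite{KM15,KM15b} converge in the mean but not uniformly.
Theorem~\ref{thm:mean} applies to them without modifying the construction. Their
limiting energy is $\Gamma E_\M$, which depends on the limiting metric and not on
the torsion.

\paragraph{Open questions}
The two-sided bound \eqref{eq:norm} is essential to our argument, so it says
nothing about densities that blow up as $\det A\to0$. We also do not know how far
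the uniform bi-Lipschitz bound in \eqref{eq:mean} can be weakened in
Theorem~\ref{thm:mean}.

{\footnotesize
\begin{thebibliography}{HKST15}

\bibitem[AF84]{AF84}
E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of
variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem[AM15]{AM15}
O.~Anza Hafsa and J.-P.~Mandallena, \emph{On the relaxation of variational
integrals in metric Sobolev spaces}, Adv. Calc. Var. \textbf{8} (2015);
arXiv:1206.6643.

\bibitem[BDL24]{BDL24}
A.~Braides, G.~Dal Maso and C.~Le Bris, \emph{A closure theorem for
$\Gamma$-convergence and H-convergence with applications to non-periodic
homogenization}, arXiv:2402.19031.

\bibitem[BFM98]{BFM98}
G.~Bouchitt\'e, I.~Fonseca and L.~Mascarenhas, \emph{A global method for
relaxation}, Arch. Rational Mech. Anal. \textbf{145} (1998), 51--98.

\bibitem[CLM26]{CLM26}
A.~Corbisiero, C.~Leone and C.~Mantegazza, \emph{Quasiconvexity and lower
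semicontinuity in the Riemannian setting}, arXiv:2611.02792.

\bibitem[Dac08]{Dac08}
B.~Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed.,
Springer, 2008.

\bibitem[DG75]{DG75}
E.~De Giorgi, \emph{Sulla convergenza di alcune successioni d'integrali del tipo
dell'area}, Rend. Mat. \textbf{8} (1975), 277--294.

\bibitem[EKM20]{EKM20}
M.~Epstein, R.~Kupferman and C.~Maor, \emph{Limits of distributed dislocations in
geometric and constitutive paradigms}, in Geometric Continuum Mechanics,
Birkh\"auser, 2020; arXiv:1902.02410.

\bibitem[FM92]{FM92}
I.~Fonseca and S.~M\"uller, \emph{Quasi-convex integrands and lower
semicontinuity in $L^1$}, SIAM J. Math. Anal. \textbf{23} (1992), 1081--1098.

\bibitem[FMP98]{FMP98}
I.~Fonseca, S.~M\"uller and P.~Pedregal, \emph{Analysis of concentration and
oscillation effects generated by gradients}, SIAM J. Math. Anal. \textbf{29}
(1998), 736--756.

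\bibitem[HKST15]{HKST15}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev spaces
on metric measure spaces}, Cambridge University Press, 2015.

\bibitem[JS14]{JS14}
M.~Jesenko and B.~Schmidt, \emph{Closure and commutability results for
$\Gamma$-limits and the geometric linearization and homogenization of multi-well
energy functionals}, arXiv:1308.0963.

\bibitem[KM14]{KM14}
R.~Kupferman and C.~Maor, \emph{A Riemannian approach to the membrane limit in
non-Euclidean elasticity}, Commun. Contemp. Math. \textbf{16} (2014);
arXiv:1410.2671.

\bibitem[KM15]{KM15}
R.~Kupferman and C.~Maor, \emph{The emergence of torsion in the continuum limit
of distributed edge-dislocations}, J. Geom. Mech. \textbf{7} (2015);
arXiv:1410.2906.

\bibitem[KM15b]{KM15b}
R.~Kupferman and C.~Maor, \emph{Riemannian surfaces with torsion as
homogenization limits of locally-Euclidean surfaces with dislocation-type
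singularities}, arXiv:1410.2909.

\bibitem[KM16]{KM16}
R.~Kupferman and C.~Maor, \emph{Limits of elastic models of converging Riemannian
manifolds}, Calc. Var. Partial Differential Equations \textbf{55} (2016);
arXiv:1511.02405.

\bibitem[KM18]{KM18}
R.~Kupferman and C.~Maor, \emph{Variational convergence of discrete
geometrically-incompatible elastic models}, Calc. Var. Partial Differential
Equations \textbf{57} (2018); arXiv:1704.07963.

\bibitem[KS08]{KS08}
K.~Kuwae and T.~Shioya, \emph{Variational convergence over metric spaces}, Trans.
Amer. Math. Soc. \textbf{360} (2008), 35--75.

\bibitem[LR95]{LR95}
H.~Le Dret and A.~Raoult, \emph{The nonlinear membrane model as variational limit
of nonlinear three-dimensional elasticity}, J. Math. Pures Appl. \textbf{74}
(1995), 549--578.

\bibitem[Mar85]{Mar85}
P.~Marcellini, \emph{Approximation of quasiconvex functions, and lower
semicontinuity of multiple integrals}, Manuscripta Math. \textbf{51} (1985),
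1--28.

\end{thebibliography}
}

\end{document}
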